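\documentclass[a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{Thm}{Theorem}
\newtheorem{Prop}{Proposition}[section]
\newtheorem{Cor}[Prop]{Corollary}
\newtheorem{Lemma}[Prop]{Lemma}
\newtheorem{Definition}[Prop]{Definition}
\newtheorem*{Thm*}{Theorem}
\newtheorem*{Remark}{Remark}

\newcommand{\al}{\alpha}
\newcommand{\alg}{\widetilde{\alpha}}
\newcommand{\ka}{\kappa}
\newcommand{\dd}{\partial}
\newcommand{\R}{\mathbb{R}}
\newcommand{\vol}{\operatorname{vol}}

\title{Optimal Cheeger constant and growth estimates\\
for locally tessellating planar graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}\noindent
We determine the optimal constants in the Keller--Peyerimhoff estimate of
the Cheeger constants of a planar graph by its vertex curvature, and we
characterise equality. For graphs of negative corner curvature we prove a
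sharp estimate without any degree bounds: the Cheeger constants are at least
the infimum of those of the regular tessellations whose corner types occur
in the graph. We also prove the Bishop volume comparison conjectured by
Keller and Peyerimhoff, for every single sphere and without an assumption on
the cut locus.
\end{abstract}

\section{Introduction}

Throughout, $G=(V,E,F)$ is an infinite {\em locally tessellating planar
graph}, that is, a tiling of the plane by polygons which may have infinitely
many sides (the definition is recalled in Section~\ref{sec:1}). We write
$|v|$ and $|f|$ for the degrees of a vertex and of a face, and we put
$1/\infty=0$. A {\em corner} is a pair $(v,f)\in V\times F$ with $v\in f$.
The {\em corner curvature} and the {\em vertex curvature} are
$$
\ka_C(v,f)=\frac1{|v|}+\frac1{|f|}-\frac12,\qquad
\ka(v)=\sum_{f\ni v}\ka_C(v,f)=1-\frac{|v|}2+\sum_{f\ni v}\frac1{|f|}.
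$$
For $W\subset V$, let $\dd_EW$ be the set of edges with exactly one end in
$W$, and let $\vol(W)=\sum_{v\in W}|v|$. The {\em physical} and the {\em
geometric Cheeger constant} are
$$
\al(G)=\inf_W\frac{|\dd_EW|}{|W|}\qquad\text{and}\qquad
\alg(G)=\inf_W\frac{|\dd_EW|}{\vol(W)},
$$
where $W$ ranges over the finite non-empty subsets of $V$.

For $\frac1p+\frac1q\le\frac12$, let $G_{p,q}$ denote the tessellation with
all vertex degrees $p$ and all face degrees $q$. Thus $G_{p,\infty}$ is the
$p$-regular tree. The Cheeger constants of these model spaces were computed
by H\"aggstr\"om, Jonasson and Lyons and by Higuchi and Shirai.

\begin{Thm*}[see \cite{HJL,HS}]
We have $\al(G_{p,q})=p\,\alg(G_{p,q})=\al_{p,q}$, where
$$
\al_{p,q}:=(p-2)\sqrt{1-\frac4{(p-2)(q-2)}}.
$$
\end{Thm*}

Negative curvature is known to force positive Cheeger constants
\cite{Hi,Woe,Zu}; see \cite{Ke} for a survey. Two explicit estimates are the
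closest to ours. Keller and Peyerimhoff \cite[Theorem 1]{KP} proved that if
$|v|\le p$ and $|f|\le q$ for all vertices and faces, then
\begin{equation}\label{eq:KP}
\al(G)\ge2C_{p,q}C,\quad \alg(G)\ge2C_{p,q}c,\quad
C_{p,q}=\frac q{q-2}\Big(1-\frac2{(p-2)(q-2)}\Big)^{-1},
\end{equation}
provided that $C=\inf_v(-\ka(v))$, respectively $c=\inf_v(-\ka(v)/|v|)$, is
positive. This is an equality for regular trees, but for no $G_{p,q}$ with
finite $q$. Oh \cite{Oh} answered questions of Lawrencenko, Plummer and Zha
and of Lyons and Peres by proving that
\begin{equation}\label{eq:Oh}
\al(G)\ge\al_{p,q},\quad\alg(G)\ge\frac{\al_{p,q}}p\qquad
\text{if $|v|\ge p$ and $|f|\ge q$ for all $v$ and $f$.}
\end{equation}
This is sharp, but it needs the smallest vertex degree and the smallest face
degree to form a non-positively curved pair. For instance, it says nothing
about a graph containing both a triangle and a vertex of degree five.

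Our first result is the optimal form of \eqref{eq:KP}. For real $p,q>2$ with
$\frac1p+\frac1q<\frac12$ and for $h\ge0$, let
$$
C^*_{p,q}=\frac q{q-2}\Big(1-\frac4{(p-2)(q-2)}\Big)^{-1/2},\qquad
\Gamma_{p,q}(h)=\frac12-\frac1q-\frac2{q(p-2+h)}.
$$
The function $\Gamma_{p,q}$ is positive and strictly increasing.

\begin{Thm}[Optimal Cheeger constant estimate]\label{thm:1}
Let $3\le p,q<\infty$ be integers with $\frac1p+\frac1q<\frac12$, and assume
that $|v|\le p$ and $|f|\le q$ for all vertices and faces of $G$.
\begin{itemize}
\item[(a)] If $C:=\inf_{v}(-\ka(v))>0$, then
$$
\al(G)\,\Gamma_{p,q}\big(\al(G)\big)\ge C\qquad\text{and}\qquad
\al(G)\ge2C^*_{p,q}C.
$$
\item[(b)] If $c:=\inf_{v}(-\ka(v)/|v|)>0$, then
$$
\alg(G)\,\Gamma_{p,q}\big(p\,\alg(G)\big)\ge c\qquad\text{and}\qquad
\alg(G)\ge2C^*_{p,q}c.
$$
\end{itemize}
In both parts, the second estimate is an equality if and only if
$G=G_{p,q}$. Without any bound on the vertex degrees, the first estimate in
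(a) remains true with $p$ replaced by the real number $6+6C$.
\end{Thm}

The proof is given in Section~\ref{sec:1}. Since $\sqrt{1-y}<1-y/2$ for
$0<y<1$, we have $C^*_{p,q}>C_{p,q}$. For example, \eqref{eq:KP} gives
$\al(G_{3,7})\ge1/3$, while Theorem~\ref{thm:1} gives the exact value
$1/\sqrt5$. If $p$ or $q$ is infinite, then $C_{p,q}$ is a limit of the
constants $C^*$ and hence cannot be increased. If $\frac1p+\frac1q=\frac12$,
then no vertex has negative curvature. So the best constant in \eqref{eq:KP}
is now determined for every pair $(p,q)$.

\smallskip

A simply connected complete surface of curvature at most $-k$ has Cheeger
constant at least $\sqrt k$, and no lower curvature bound is needed for this.
One would therefore like a sharp comparison with the model spaces which does
not involve upper degree bounds. The corner curvature gives such a result.

\begin{Thm}[Cheeger constant comparison]\label{thm:2}
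Assume that $\ka_C(v,f)<0$ for all corners of $G$. Then
$$
\al(G)\ge\inf_{(v,f)}\al\big(G_{|v|,|f|}\big)\qquad\text{and}\qquad
\alg(G)\ge\inf_{(v,f)}\alg\big(G_{|v|,|f|}\big),
$$
where the infima are taken over the corners of $G$.
\end{Thm}

We prove this in Section~\ref{sec:2}. It contains \eqref{eq:Oh}, because
$\al_{p,q}$ and $\al_{p,q}/p$ increase in both variables. It is also optimal
in a strong sense. Prescribe any set of negatively curved corner types
$(p,q)$, for example all those of curvature at most $-c$. Then the infimum of
either Cheeger constant over all graphs with corners of these types equals
its infimum over the regular ones.

With $c=\frac12-\frac1p-\frac1q$ we have $(\al_{p,q}/p)^2=(p-2)c/(1+pc)$,
and this expression increases in $p$ and in $c$. Moreover, a negative corner
curvature is at most $-1/42$. Hence Theorem~\ref{thm:2} yields the following
square root law.

\begin{Cor}\label{cor:sqrt}
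Assume that $\ka_C\le-c<0$ and that $|v|\ge p$ for all $v$, where $p\ge3$
(the choice $p=3$ is always allowed). Then
$$
\frac{\al(G)}p\ge\alg(G)\ge\sqrt{\frac{(p-2)c}{1+pc}},
$$
with equality for $G=G_{p,q}$ and $c=\frac12-\frac1p-\frac1q>0$. In
particular, every graph of negative corner curvature satisfies
$\al(G)\ge1/\sqrt5$ and $\alg(G)\ge1/\sqrt{45}$, and $G_{3,7}$ attains both
values.
\end{Cor}

For the vertex curvature, the natural statement of this kind would be that
$|f|\le q$ and $\ka\le\ka(G_{p,q})$ imply $\al(G)\ge\al(G_{p,q})$. This is
false, as we show at the end of Section~\ref{sec:2}.

\begin{Prop}\label{prop:ex}
There is a tessellation $G$ of the plane by triangles and hexagons which has
the same constant vertex curvature $-2/3$ as $G_{5,6}$, but satisfies
$\al(G)<\al(G_{5,6})$.
\end{Prop}

\begin{Remark}
Thus the bound $|v|\le p$ cannot simply be deleted from
Theorem~\ref{thm:1}(a). We do not determine the best lower bound for $\al(G)$
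as a function of $q$ and $C$ alone, and we do not claim that the nonlinear
estimates in Theorem~\ref{thm:1} are attained by graphs other than $G_{p,q}$.
\end{Remark}

We now consider growth. Fix $v_0\in V$, let $\sigma_n(G,v_0)$ be the number
of vertices at combinatorial distance $n$ from $v_0$, and let
$\mu(G)=\limsup_{n}\frac1n\log\sigma_n(G,v_0)$ be the {\em exponential
growth}. Keller and Peyerimhoff conjectured in \cite{KP0} that
$\mu(G)\le\mu(G_{p,q})$ whenever $G$ has no cut locus and satisfies $|v|\le
p$ and $|f|\le q$. They confirmed this for $q=3$ and $q=\infty$, and they
obtained comparison results for face regular tessellations
\cite[Theorem 2]{KP0}, \cite[Theorem 3]{KP}. Part (a) of the next theorem
proves the conjecture in a stronger form.

\begin{Thm}[Growth comparison]\label{thm:3}
Let $3\le p,q<\infty$ be integers with $\frac1p+\frac1q\le\frac12$, and let
$v_0\in V$ and $n\ge0$.
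\begin{itemize}
\item[(a)] If $|v|\le p$ and $|f|\le q$ for all vertices and faces, then
$$
\sigma_n(G,v_0)\le\sigma_n(G_{p,q}).
$$
In particular, $\mu(G)\le\mu(G_{p,q})$.
\item[(b)] If $|v|\ge p$ and $|f|\ge q$ for all vertices and faces, then
$$
\sum_{k=0}^n\sigma_k(G,v_0)\ge\sum_{k=0}^n\sigma_k(G_{p,q}).
$$
\end{itemize}
\end{Thm}

The proof, in Section~\ref{sec:3}, is independent of the other sections.

\smallskip

These results have spectral consequences. Let $\lambda_0(G)$ and
$\lambda_0^{\rm ess}(G)$ be the bottom of the spectrum and of the essential
spectrum of the Laplacian $(\widetilde\Delta\varphi)(v)=\frac1{|v|}
\sum_{w\sim v}(\varphi(v)-\varphi(w))$ on $\ell^2(V,|\cdot|)$. Fujiwara
\cite{Fu1,Fu2} proved that $\lambda_0(G)\ge1-\sqrt{1-\alg(G)^2}$ and, in
particular for bounded vertex degrees, that $\lambda_0^{\rm ess}(G)\le
1-1/\cosh(\mu(G)/2)$. We obtain:

\begin{Cor}
Under the assumptions of Corollary~\ref{cor:sqrt} and of
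Theorem~\ref{thm:3}(a), respectively, we have
$$
\lambda_0(G)\ge1-\sqrt{\frac{1+2c}{1+pc}}\qquad\text{and}\qquad
\lambda_0^{\rm ess}(G)\le1-\frac1{\cosh(\mu(G_{p,q})/2)}.
$$
\end{Cor}

Several ingredients of the proofs come from earlier work. Filling the holes
of a set and then applying Euler's formula is the method of \cite{BP,KP}.
Comparing a set with the one obtained by adding or removing a boundary layer
is the idea behind \cite{HJL,Oh}. The new step is to replace this layer by the
level sets of a weight that depends on the degrees of the adjacent faces.
Leftmost geodesics and their description by turn sequences are familiar from
small cancellation theory and computational topology \cite{GS,LR,EW}. We use
them to compare two different graphs.

\section{Proof of Theorem \ref{thm:1}}\label{sec:1}

We begin with the setting of \cite{KP}, restricted to infinite graphs.

\begin{Definition}
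Let $G$ be an infinite connected graph without loops, multiple edges or
vertices of degree one. Assume that it is embedded in $\R^2$ so that each
bounded set meets only finitely many edges and faces, the faces being the
closures of the components of $\R^2\setminus G$. Then $G$ is {\em locally
tessellating} if the following hold.
\begin{itemize}
\item[(i)] Each edge lies in two different faces.
\item[(ii)] Two faces which meet do so in a vertex or in a path, and this
path is a single edge unless both faces are unbounded.
\item[(iii)] Each face $f$ is a closed disc bounded by a cycle, whose length
is $|f|$, or a closed half plane bounded by a two-sided infinite path, in
which case $|f|=\infty$.
\end{itemize}
\end{Definition}

In particular, a vertex $v$ lies in exactly $|v|$ faces, and these alternate
cyclically with the edges at $v$. Given a finite set $W\subset V$, we call a
face {\em inner} if all its vertices belong to $W$. For a weight
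$m:V\to[0,\infty)$ we put
$$
\Phi(W)=|\dd_EW|-\sum_{v\in W}m(v).
$$
Lower bounds for $\al(G)$ and $\alg(G)$ amount to $\Phi\ge0$ for the weights
$m(v)=h$ and $m(v)=h|v|$, respectively.

\begin{Lemma}\label{lem:min}
If $\Phi$ is negative on some finite set, then there is a finite non-empty set
$W$ such that $\Phi(U)\ge\Phi(W)$ for all $U\subset W$ and
\begin{equation}\label{eq:euler}
\sum_{v\in W}\Big(\frac{|v|}2-1-\sum_{f\ni v\text{ inner}}\frac1{|f|}\Big)
-\frac{|\dd_EW|}2\le-1.
\end{equation}
\end{Lemma}

\begin{proof}
Let $\Phi(W_0)<0$, and let $P$ be the union of $W_0$ and all finite components
of $G-W_0$. Then $P$ is finite, and each vertex outside $P$ lies in an
infinite connected subgraph which avoids $P$. Let $W$ minimise $\Phi$ among
the subsets of $P$. It is non-empty since $\Phi(W)<0$. A finite component $H$
of $G-W$ would lie in $P$ and satisfy $\Phi(W\cup H)<\Phi(W)$. So there is no
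such component.

Let $(W,E_W)$ be the induced subgraph. By what we have just seen, no vertex of
$G$ lies inside one of its bounded faces, and no edge does because the
subgraph is induced. Hence its bounded faces are exactly the inner faces.
Euler's formula gives
$$
|W|-|E_W|+\sum_{v\in W}\ \sum_{f\ni v\text{ inner}}\frac1{|f|}\ge1,
$$
the left side being the number of components of $(W,E_W)$. Inserting
$2|E_W|=\vol(W)-|\dd_EW|$ yields \eqref{eq:euler}.
\end{proof}

Theorems \ref{thm:1} and \ref{thm:2} both follow from the next local
criterion. We write $t_+=\max\{t,0\}$.

\begin{Prop}\label{prop:key}
Let $0<x_0\le\frac13$. Let $\rho:[0,x_0]\to[0,\infty)$ be a non-increasing
function such that $x(1+\rho(x))$ is non-decreasing and
$$
\gamma(x):=\tfrac12-x-2x\rho(x)\ge0.
$$
Assign to each face $f$ a number $x_f\in[0,x_0]$ with $x_f\le1/|f|$, and put
$\delta(v)=\sum_{f\ni v}(1/|f|-x_f)$. Assume that $m:V\to[0,\infty)$ satisfies
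\begin{equation}\label{eq:crit}
|v|\big(\tfrac12-x_f\big)-1-\delta(v)\ \ge\ \gamma(x_f)m(v)
+x_f\Big(\rho(x_f)\big(|v|-2+m(v)\big)-1\Big)_+
\end{equation}
at every corner $(v,f)$. Then $\Phi(W)\ge0$ for all finite $W\subset V$.
\end{Prop}

\begin{proof}
Expanding both sides verifies the identity
\begin{multline}\label{eq:id}
d\big(\tfrac12-x\big)-1-\gamma(x)m-x\big(\rho(x)(d-2+m)-1\big)\\
=(d-2-m)\big(\tfrac12-x-x\rho(x)\big)-x.
\end{multline}
Here $\frac12-x-x\rho(x)=\frac12\big(\gamma(x)+\frac12-x\big)>0$. Since
$\delta\ge0$, condition \eqref{eq:crit} therefore implies
\begin{equation}\label{eq:leaf}
m(v)\le|v|-2\qquad\text{for all }v\in V.
\end{equation}
Suppose that the claim is false, and take $W$ from Lemma~\ref{lem:min}. Put
$\xi_f=x_f$ if $f$ is inner and $\xi_f=0$ otherwise. For a vertex $v$, let
$X_v$ and $Y_v$ be the largest and the smallest value of $\xi$ on the faces at
$v$. For an edge $e$, let $a_e\ge b_e$ be the values of $\xi$ on its two
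faces. Define
$$
z(v)=X_v+\rho(X_v)(X_v+Y_v),\qquad \zeta(e)=a_e+\rho(a_e)(a_e+b_e).
$$
We have $0\le z\le\frac12$ because $\gamma\ge0$. If $v\notin W$, then $z(v)=0$
and $\zeta(e)=0$ for all edges $e$ at $v$.

\smallskip
{\em Step 1: a global inequality.} The sets $\{z>t\}$, $t\ge0$, are subsets of
$W$. The co-area formula and the minimality of $W$ give
$$
\sum_{vw\in E}|z(v)-z(w)|-\sum_{v\in W}m(v)z(v)
=\int_0^{1/2}\Phi(\{z>t\})\,dt\ge\frac{\Phi(W)}2.
$$
By the triangle inequality, the first sum is at most $\sum_{v\in W}\sum_{e\ni
v}|\zeta(e)-z(v)|$. Combining this with \eqref{eq:euler}, we obtain
$\sum_{v\in W}\Psi(v)\le-1$, where
$$
\Psi(v)=\frac{|v|-2-m(v)}2+m(v)z(v)-\sum_{f\ni v\text{ inner}}\frac1{|f|}
-\sum_{e\ni v}|\zeta(e)-z(v)|.
$$
We will reach a contradiction by showing that $\Psi(v)\ge0$ for all $v\in W$.
If $v$ lies in no inner face, then $\Psi(v)=(|v|-2-m(v))/2\ge0$ by
\eqref{eq:leaf}. So fix a vertex $v$ which lies in an inner face, and write
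$$
d=|v|,\quad m=m(v),\quad X=X_v,\quad Y=Y_v,\quad r=\rho(X),\quad
S=\sum_{f\ni v}\xi_f.
$$
Note that $X=x_f$ for some face $f$ at $v$.

\smallskip
{\em Step 2: the edges at $v$.} For $e\ni v$ we have $X\ge a_e\ge b_e\ge Y$
and
$$
\zeta(e)-z(v)=-(1+r)(X-a_e)+r(b_e-Y)+R,\qquad R=(\rho(a_e)-r)(a_e+b_e).
$$
The two monotonicity assumptions give $\rho(a_e)\ge r$ and
$a_e(1+\rho(a_e))\le X(1+r)$. Hence
$$
0\le R\le2a_e(\rho(a_e)-r)\le2(1+r)(X-a_e),
$$
and consequently
\begin{equation}\label{eq:edge}
|\zeta(e)-z(v)|\le(1+r)(X-a_e)+r(b_e-Y).
\end{equation}
Each face at $v$ contains two edges at $v$, so $\sum_{e\ni v}(a_e+b_e)=2S$.
Going once around $v$, the function $\xi$ passes from $X$ to $Y$ and back, so
$\sum_{e\ni v}(a_e-b_e)\ge2(X-Y)$. It follows that $\sum a_e\ge S+(X-Y)$ and
$\sum b_e\le S-(X-Y)$. Summing \eqref{eq:edge}, we find
\begin{equation}\label{eq:sum}
\sum_{e\ni v}|\zeta(e)-z(v)|\le dX-S+(X-Y)\big(r(d-2)-1\big).
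\end{equation}

\smallskip
{\em Step 3: conclusion.} We have $z(v)=\frac12-\gamma(X)-r(X-Y)$ and
$\sum_{f\ni v\text{ inner}}1/|f|\le S+\delta(v)$. Together with
\eqref{eq:sum}, this gives
$$
\Psi(v)\ge d\big(\tfrac12-X\big)-1-\delta(v)-\gamma(X)m
-(X-Y)\big(r(d-2+m)-1\big).
$$
Since $0\le X-Y\le X$, the right side is non-negative by \eqref{eq:crit}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:1}]
Write $\Gamma=\Gamma_{p,q}$. We apply Proposition~\ref{prop:key} with
$x_f=x_0=1/q$ for all faces and with a constant function $\rho$. The left side
of \eqref{eq:crit} is then equal to $-\ka(v)$.

In case (a), let $h>0$ be the solution of $h\Gamma(h)=C$, and take $m(v)=h$
and $\rho=1/(p-2+h)$. Then $\gamma(x)\ge\gamma(1/q)=\Gamma(h)>0$ on $[0,1/q]$,
and \eqref{eq:crit} becomes
\begin{equation}\label{eq:crita}
-\ka(v)\ge C+\frac\rho q\,(|v|-p)_+.
\end{equation}
This holds because $|v|\le p$. Hence $\al(G)\ge h$, which is equivalent to the
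first estimate in (a). If no vertex degree bound is given and $p=6+6C$, then
\eqref{eq:crita} still holds, since $\rho/q\le1/12$ and
$-\ka(v)\ge|v|/6-1=C+(|v|-p)/6$. This proves the last assertion of the
theorem.

In case (b), let $h>0$ be the solution of $h\Gamma(ph)=c$, and take
$m(v)=h|v|$ and $\rho=1/(p-2+ph)$. Then $\gamma(1/q)=\Gamma(ph)>0$, the last
term in \eqref{eq:crit} vanishes, and \eqref{eq:crit} becomes $-\ka(v)\ge
c|v|$. Hence $\alg(G)\ge h$, which is the first estimate in (b).

For the linear estimates, put $t=\frac12-\frac1q$ and
$s=\al_{p,q}/(p-2)$. Then $\frac2{q(p-2)}=t(1-s^2)$, and therefore
$$
\Gamma(\al_{p,q})=ts=\frac1{2C^*_{p,q}},\qquad
\al_{p,q}\Gamma(\al_{p,q})=t(p-2)-\frac2q=pt-1.
$$
The degree bounds give $-\ka(v)\le|v|t-1$. So $C\le pt-1$ and $pc\le pt-1$,
and equality in either of these forces all vertex degrees to be $p$ and all
face degrees to be $q$, that is, $G=G_{p,q}$. In case (a) we conclude that
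$h\le\al_{p,q}$ and
$$
\al(G)\ge h=\frac C{\Gamma(h)}\ge\frac C{\Gamma(\al_{p,q})}=2C^*_{p,q}C,
$$
where the second inequality is strict unless $G=G_{p,q}$. In case (b) we
conclude that $ph\le\al_{p,q}$ and $\alg(G)\ge c/\Gamma(ph)\ge2C^*_{p,q}c$,
with the same condition for strictness. Finally, $G_{p,q}$ has $C=pc=pt-1$ and
$\al=p\,\alg=\al_{p,q}$, so it gives equality in both cases.
\end{proof}

\section{Proofs of Theorem \ref{thm:2} and Proposition \ref{prop:ex}}
\label{sec:2}

\begin{proof}[Proof of Theorem \ref{thm:2}]
All vertex degrees are at least $3$, since the corner curvature is negative.
Let $h$ be one of the two infima in the theorem. We may assume that $h>0$. For
real $d>2$, put $M(d)=h$ in the case of $\al$ and $M(d)=hd$ in the case of
$\alg$. In the second case $h<1$. In both cases $M$ is non-decreasing, and
$s(d)=M(d)/(d-2)$ decreases strictly from $\infty$ to a limit less than $1$.
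Hence, for every $x\in[0,\frac13]$, the equation
\begin{equation}\label{eq:dx}
s(d)^2+\frac{4x}{(d-2)(1-2x)}=1
\end{equation}
has a unique solution $d=d_x>2$. Moreover, $d_x$ is non-decreasing in $x$, and
$s_x:=s(d_x)\in(0,1]$ is non-increasing in $x$.

Put $x_f=1/|f|$, so that $\delta=0$, and put $m(v)=M(|v|)$. By the definition
of $h$, every corner satisfies $M(|v|)\le\al_{|v|,|f|}$. After squaring, this
says that the left side of \eqref{eq:dx} is at most $1$ for $d=|v|$ and
$x=x_f$. Thus
\begin{equation}\label{eq:deg}
|v|\ge d_{x_f}\qquad\text{for every corner }(v,f).
\end{equation}
We apply Proposition~\ref{prop:key} with $x_0=\frac13$ and the non-increasing
function
$$
\rho(x)=\frac1{d_x-2+M(d_x)}=\frac1{(d_x-2)(1+s_x)}.
$$
By \eqref{eq:dx} we have $x\rho(x)=(1-s_x)(1-2x)/4$, and so
$$
\gamma(x)=\frac{s_x(1-2x)}2\ge0,\qquad
\frac12-x(1+\rho(x))=\frac{(1+s_x)(1-2x)}4.
$$
The last expression is non-increasing in $x$, so $x(1+\rho(x))$ is
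non-decreasing.

It remains to check \eqref{eq:crit}. Fix a corner $(v,f)$ and write $d=|v|$
and $x=x_f$. By \eqref{eq:deg} we have $\rho(x)(d-2+M(d))\ge1$. In view of
\eqref{eq:id}, condition \eqref{eq:crit} is therefore equivalent to
$$
(d-2)\big(1-s(d)\big)\,\frac{(1+s_x)(1-2x)}4\ge x.
$$
For $d=d_x$ this is an equality, by \eqref{eq:dx}. For $d\ge d_x$ the left side
increases with $d$. So the inequality follows from \eqref{eq:deg}, and
Proposition~\ref{prop:key} gives $\al(G)\ge h$, respectively $\alg(G)\ge h$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:ex}]
Let $D_0$ be a row of $N=100$ decagons in which consecutive decagons share an
edge and the shared edges are pairwise disjoint. All $8N+2$ vertices lie on
the boundary of this disc. Of these, $2N-2$ have degree $3$ and $6N+4$ have
degree $2$.

Suppose that $D_k$ is a tiled disc whose interior vertices have degree $5$ and
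whose boundary vertices have degree $2$ or $3$. Attach new outward edges so
that every boundary vertex gets degree $5$. Join the free ends of any two
cyclically consecutive new edges by a new path. This path has length $4$ if the
two edges start at the same vertex, and length $3$ otherwise. This adds a ring
of hexagons and produces a disc $D_{k+1}$ with the same properties. The union
of the $D_k$ is a $5$-regular tessellation of the plane. We obtain $G$ by
joining a new central vertex in each decagon to its ten vertices.

We have $\ka(v)=1-\sum_{f\ni v}(\frac12-\frac1{|f|})$. In this sum a hexagon
contributes $\frac13$, and so do the two triangles which replace a corner of a
decagon. Hence the old vertices have curvature $1-\frac53=-\frac23$. The
central vertices have curvature $1-\frac{10}6=-\frac23$ as well. If $W$
consists of the vertices of $D_0$ and the $N$ central vertices, then
$$
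\frac{|\dd_EW|}{|W|}=\frac{3(6N+4)+2(2N-2)}{9N+2}=\frac{2208}{902}
<\sqrt6=\al_{5,6}.\qedhere
$$
\end{proof}

\section{Proof of Theorem \ref{thm:3}}\label{sec:3}

Fix $p$ and $q$ as in the theorem. Let $(v_0,\dots,v_n)$ be a walk without
backtracking. For $0<k<n$, let $r_k\ge1$ and $l_k\ge1$ be the numbers of
corners at $v_k$ on its right and on its left, so that $r_k+l_k=|v_k|$. The
walk is determined by its first edge and the numbers $r_k$. Put
$$
\tau(j)=q-(q-2)j.
$$
Up to the factor $\pi/q$, this is the angle by which a walk turns when it has
$j$ corners of regular Euclidean $q$-gons on one side.

\begin{Definition}
A walk without backtracking is {\em taut} if, for all $0<i\le j<n$,
$$
\sum_{k=i}^j\tau(r_k)\le q-2\qquad\text{and}\qquad
\sum_{k=i}^j\tau(l_k)<q-2.
$$
\end{Definition}

\begin{Lemma}\label{lem:exist}
If $|f|\le q$ for all faces, then for any vertices $v_0,v$ there is a taut
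geodesic from $v_0$ to $v$.
\end{Lemma}

\begin{proof}
Let $\eta=(u_0,\dots,u_L)$ be a geodesic with $L\ge2$. We first push it across
the faces on its right. There are $N-1:=\sum_{k=1}^{L-1}(r_k-1)$ edges leaving
$u_1,\dots,u_{L-1}$ to the right, and we call them spokes. They divide the
right side of $\eta$ into $N$ pieces, which lie in faces $f_1,\dots,f_N$
(repetitions are allowed). The $i$-th piece runs along $e_i\ge0$ edges of
$\eta$, where $\sum e_i=L$. Since $\eta$ is a geodesic, $e_i\le|f_i|/2$, and
hence $e_i+2\le|f_i|$. So these $e_i$ edges and the at most two adjoining
spokes form an arc of the boundary cycle of $f_i$. The complementary arcs, some
of which may have length zero, fit together to a walk $\eta'$ from $u_0$ to
$u_L$. Its length is
\begin{equation}\label{eq:push}
\sum_{i=1}^N|f_i|-L-2(N-1)\le(q-2)N+2-L=L+(q-2)-\sum_{k=1}^{L-1}\tau(r_k).
\end{equation}
This length is at least $L$. As subpaths of geodesics are geodesics, every
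geodesic satisfies the first tautness condition.

The same construction works on the left, with $l_k$ in place of $r_k$. In that
case the $1$-chain $\eta-\eta'$ is the sum of the anticlockwise boundaries of
$N\ge1$ faces. For a $1$-cycle $Z$, let $A(Z)$ be the sum of its winding
numbers around all faces. This is a finite sum, $A$ is additive, and
$A(\eta-\eta')=N$.

Fix a geodesic $\omega_0$ from $v_0$ to $v$. Among the finitely many geodesics
$\omega$ from $v_0$ to $v$, choose one for which $A(\omega-\omega_0)$ is
minimal. Suppose that a subpath $\eta$ of $\omega$ has $\sum\tau(l_k)\ge q-2$,
the sum being over its interior vertices. By \eqref{eq:push} for the left side,
$\eta'$ is not longer than $\eta$. Replacing $\eta$ by $\eta'$ then gives a
geodesic from $v_0$ to $v$ for which $A$ is smaller by $N$. This contradiction
shows that $\omega$ is taut.
\end{proof}

\begin{Lemma}\label{lem:unique}
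If $|v|\ge p$ and $|f|\ge q$ for all vertices and faces, then for any vertices
$v_0,v$ there is at most one taut walk from $v_0$ to $v$.
\end{Lemma}

\begin{proof}
Consider a cycle of length $L$ in $G$ and the disc $D$ which it bounds. Let
$n_u\ge1$ be the number of faces of $D$ at a vertex $u$ of $D$, and put
$K=\sum_u n_u$. Then $D$ has $(K+L)/2$ edges and at most $K/q$ faces. With
$t=\frac12-\frac1q$, Euler's formula gives
$$
1\le\sum_{u\text{ interior}}(1-t|u|)+\sum_{u\in\dd D}\Big(\frac12-tn_u\Big).
$$
The terms of the first sum are non-positive, since $tp\ge1$. Multiplying by
$2q$, we obtain
\begin{equation}\label{eq:GB}
\sum_{u\in\dd D}\tau(n_u)\ge2q.
\end{equation}
Note that each single term is at most $\tau(1)=2$.

If a taut walk visited a vertex twice, a shortest closed subwalk would be a
cycle. Its base point would contribute at most $2$ to \eqref{eq:GB}, and the
other vertices together at most $q-2$. This is impossible, so taut walks are
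paths.

Suppose that there are two different taut paths from $v_0$ to $v$. Let $u$ be
the last vertex of their common initial segment, and let $u'$ be the next
vertex on the first path which also lies on the second. The two subpaths from
$u$ to $u'$ form a cycle. Its disc lies on the right of one subpath and on the
left of the other. The interior vertices of the former contribute at most $q-2$
to \eqref{eq:GB}, those of the latter contribute less than $q-2$, and $u$ and
$u'$ contribute at most $2$ each. The total is less than $2q$, which
contradicts \eqref{eq:GB}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:3}]
Let $T_n(G)$ be the number of taut walks of length $n$ starting at $v_0$.
Suppose that $G'$ is another locally tessellating planar graph, with base point
$v_0'$, and that $|v|\le|v'|$ for all vertices $v$ of $G$ and $v'$ of $G'$. We
claim that
\begin{equation}\label{eq:T}
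T_n(G)\le T_n(G').
\end{equation}
Fix an injection from the edges at $v_0$ to the edges at $v_0'$. Map a taut
walk in $G$ to the walk in $G'$ with the corresponding first edge and the same
numbers $r_k$. This walk exists because $r_k\le|v_k|-1\le|v_k'|-1$. Its left
numbers satisfy $l_k'\ge l_k$, so it is taut because $\tau$ is decreasing. The
map is injective, and \eqref{eq:T} follows.

Both lemmas apply to $G_{p,q}$. So each of its vertices is the end point of
exactly one taut walk from the base point, and this walk is a geodesic. Hence
$T_n(G_{p,q})=\sigma_n(G_{p,q})$. In case (a), Lemma~\ref{lem:exist} and
\eqref{eq:T} give
$$
\sigma_n(G,v_0)\le T_n(G)\le T_n(G_{p,q})=\sigma_n(G_{p,q}).
$$
In case (b), Lemma~\ref{lem:unique} shows that the taut walks of length at most
$n$ from $v_0$ end at different vertices of the ball of radius $n$. Using
\eqref{eq:T} in the other direction, we obtain
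$$
\sum_{k=0}^n\sigma_k(G,v_0)\ge\sum_{k=0}^nT_k(G)\ge\sum_{k=0}^nT_k(G_{p,q})
=\sum_{k=0}^n\sigma_k(G_{p,q}).\qedhere
$$
\end{proof}

\end{document}
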